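\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Areg}{\mathcal{A}^{\rm reg}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\form}{\langle\;,\;\rangle}

\begin{document}

\title[A short proof of the Hitchin monodromy theorem]{A short proof of the monodromy theorem for the $SL(n)$ and $GL(n)$ Hitchin fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's theorem that the monodromy of the $SL(n,\C)$ and $GL(n,\C)$ Hitchin fibrations is generated by the transvections attached to arcs between the branch points of a cyclic spectral curve. One pencil of cyclic spectral curves supplies generators, and varying the twisting line bundle shows that every arc occurs. The argument makes no use of the classification of vanishing lattices, treats all ranks together, and works in the mapping class group. We then locate the resulting vanishing lattice in Janssen's list. We also correct one Arf invariant in the original statement, and show that the untwisted case of rank $2$ and genus $2$ has to be excluded.
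\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monodromy of the Hitchin fibration}
In this paper we give a new proof of the description of the monodromy of the Hitchin fibration found by Baraglia \cite{bar}. In rank $2$ the problem had been treated by Copeland \cite{cop} for hyperelliptic curves and by Baraglia and Schaposnik \cite{bs} for arbitrary curves. In higher rank the only proof we know of is the one in \cite{bar}.

Let $\Sigma$ be a compact Riemann surface of genus $g>1$ with canonical bundle $K$, let $n\ge 2$, and let $L$ be a line bundle of degree $l$ with $L=K$ or $l>2g-2$. We leave out the case $n=g=2$, $L=K$, where the theorem is false (Proposition \ref{propexc}). The Hitchin fibration maps the moduli space of $L$-twisted $SL(n,\C)$-Higgs bundles to $\A=\bigoplus_{j=2}^n H^0(\Sigma,L^j)$. A point $a\in\A$ defines a spectral curve $\pi:S_a\to\Sigma$, cut out in the total space of $L$ by
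\[
\chi_a=\lambda^n+a_2\lambda^{n-2}+\dots+a_n ,
\]
where $\lambda$ is the tautological section. Write $\D$ for the set of $a$ with $S_a$ singular. Its complement $\Areg$ is the regular locus.

Fix $a_0\in\Areg$ and put $S=S_{a_0}$. The family of spectral curves gives a homomorphism from $\pi_1(\Areg,a_0)$ to the mapping class group of $S$, whose image we denote by $G=G(L,a_0)$. Set
\[
\Lambda_S=H_1(S,\Z),\qquad \Lambda_\Sigma=H_1(\Sigma,\Z),\qquad \Lambda_P=\ker(\pi_*:\Lambda_S\to\Lambda_\Sigma),
\]
and let $\form$ be the intersection form. We identify homology and cohomology by Poincar\'e duality. The monodromy groups $\Gamma_{GL}$ and $\Gamma_{SL}$ of the $GL(n,\C)$ and $SL(n,\C)$ Hitchin fibrations are the images of $G$ in $Aut(\Lambda_S)$ and $Aut(\Lambda_P)$; see \S\ref{secreg}.

\subsection{Vanishing cycles}
Call the points of the summand $H^0(\Sigma,L^n)\subseteq\A$ {\em cyclic}. A cyclic point is regular exactly when its zeros are simple. Following \cite{bar}, we take $a_0$ to be cyclic. Then $S\to\Sigma$ is a cyclic cover, with deck transformation $t:\lambda\mapsto e^{2\pi i/n}\lambda$, totally ramified over the set $B$ of the $k=nl$ zeros of $a_0$.

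An {\em arc} is an embedded path $\gamma$ in $\Sigma$ that meets $B$ in its two endpoints and nowhere else. It has $n$ lifts $\gamma^j$, $j\in\Z_n$, all with the same endpoints, which we number so that $t\gamma^j=\gamma^{j+1}$. Let $G_\gamma$ be the group generated by the Dehn twists about the simple closed curves $\gamma^j\cup\gamma^{j+1}$. Put $c_\gamma=[\gamma^1-\gamma^2]\in\Lambda_P$. The classes $t^jc_\gamma$ are the {\em vanishing cycles of $\gamma$}. Our proof rests on the following statement.

\begin{theorem}\label{thmgeom}
The group $G$ is generated by the groups $G_\gamma$, where $\gamma$ runs over all arcs.
\end{theorem}

\subsection{Vanishing lattices}
Let $V$ be a free module of finite rank greater than $1$ over $\Z$ or $\Z_2$, with an alternating form. Each $\alpha\in V$ defines a transvection $T_\alpha(x)=x+\langle\alpha,x\rangle\alpha$. For $\Delta\subseteq V$ we write $\Gamma_\Delta\subseteq Aut(V)$ for the group generated by the $T_\alpha$ with $\alpha\in\Delta$.

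\begin{definition}[\cite{jan1}]
The triple $(V,\form,\Delta)$ is a {\em vanishing lattice} if $\Delta$ is a single $\Gamma_\Delta$-orbit, generates $V$, and contains two elements with pairing $1$.
\end{definition}

\subsection{Main results}
Let $\VC\subset\Lambda_P$ consist of the vanishing cycles of all arcs, and put $\Delta_P=\Gamma_{\VC}\cdot\VC$. The next two theorems contain Theorems 1.1, 1.3, 1.4 and 1.5 of \cite{bar}.

\begin{theorem}\label{thmmain}
The triple $(\Lambda_P,\form,\Delta_P)$ is a vanishing lattice, and $\Gamma_{SL}=\Gamma_{\VC}=\Gamma_{\Delta_P}$. The group $\Gamma_{GL}$ is generated by the transvections $T_\alpha$ of $\Lambda_S$ with $\alpha\in\Delta_P$.
\end{theorem}

Janssen's notation for vanishing lattices is explained in \S\ref{secjan}.

\begin{theorem}\label{thmclass}
Let $\mathbf d=(1,\dots,1,n,\dots,n)$ have $(n-2)(g-1)+n(n-1)l/2-1$ entries $1$ and $g$ entries $n$. Then $(\Lambda_P,\form,\Delta_P)$ is isomorphic to:
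\begin{enumerate}
\item $A'(\mathbf d;0)$ for $n=2$;
\item $O^\#_\nu(\mathbf d;0)$ with $\nu\equiv m(m+1)l/2 \pmod 2$, for $n=2m+1$;
\item $O^\#_\nu(\mathbf d;0)$ with $\nu\equiv ml/2\pmod 2$, for $n=2m>2$ and $l$ even;
\item $Sp^\#(\mathbf d;0)$ for $n>2$ even and $l$ odd.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare throughout with the December 2016 version of \cite{bar}, from which these statements differ in two places. The case $n=g=2$, $L=K$ is not excluded there. Also, case (2) is stated there with $m(m-1)/2$, because of a slip in summing $1+\dots+m$ in \cite[\S3.5]{bar}. This changes the answer when $n\equiv3\pmod 4$ and $l$ is odd.
\end{remark}

\subsection{The method and earlier work}
The proof in \cite{bar} builds degenerations using a homotopy lifting property of the Abel--Jacobi map on reduced divisors. It then computes an explicit model of $\Lambda_P$ and classifies the vanishing lattice obtained. To show that the monodromy group is no larger, it combines this classification with the irreducibility of $\D$, with Janssen's criterion for membership in $\Delta$, and, for $n=2$, with the main result of \cite{bs}.

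Our proof of Theorems \ref{thmgeom} and \ref{thmmain} needs none of these. It consists of two observations. First, a general line of cyclic points already detects all of $\pi_1(\Areg)$, because $\D$ is a weighted cone. The singular curves on this line have $A_{n-1}$ singularities, so $G$ is generated by finitely many $G_\gamma$. Second, this finite description persists when $L$ is perturbed. We may therefore move the branch points freely, letting $L$ follow, and shrink any given arc to an $A_{n-1}$ singularity. Janssen's classification enters only in Theorem \ref{thmclass}, whose statement is phrased in terms of it.

Several ingredients are borrowed. The cyclic basepoint, the cycles $c_\gamma$ and the use of $A_{n-1}$ singularities are Baraglia's. So is the plan for Theorem \ref{thmclass}, which parallels Beauville's treatment of hypersurfaces \cite{bea}, and Proposition \ref{proparf} is his computation with the sum corrected. Lemma \ref{lemline} is a form of the Zariski--van Kampen argument \cite{vk}, and Proposition \ref{proppencil} is a global analogue of Gabrielov's description of the vanishing cycles of a sum of singularities \cite{gab}. Varying the line bundle in order to study a linear system on a curve goes back to Dolgachev and Libgober \cite{dl}; see also Shimada \cite{shi}. For monodromy in the mapping class group of curves on simply connected surfaces, and the use of reducible curves there, see Banerjee and Salter \cite{bsa}.

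\subsection{Structure of the paper}
In \S\ref{secreg} we find generators for $\pi_1(\Areg)$. In \S\ref{seclat} we check the axioms of a vanishing lattice. In \S\ref{secvc} we compute the monodromy along a pencil, and in \S\ref{secmain} we prove Theorems \ref{thmgeom} and \ref{thmmain}. In \S\ref{secclass} we prove Theorem \ref{thmclass} and treat the excluded case.

\section{Spectral curves and the regular locus}\label{secreg}

Over $\Areg$, the $GL(n,\C)$ and $SL(n,\C)$ Hitchin fibrations are torsors under the families of Jacobians of $S_a$ and of Prym varieties of $S_a\to\Sigma$ \cite{hit,bnr}. (For $GL(n,\C)$ the extra coefficient $a_1$ is removed by translating $\lambda$.) The first homology groups of the fibres over $a_0$ are therefore $\Lambda_S$ and $\Lambda_P$, compatibly with monodromy.

From now on only spectral curves appear, and $L$ may be any line bundle of the given degree $l$. Our hypotheses give $2l\ge2g$ and $k\ge 2g+2\ge6$. Hence $L^j$ has no base points for $j\ge2$, and $L^n$ is very ample with $H^1(\Sigma,L^n)=0$.

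Let $a\in\Areg$ and let $b\in H^0(\Sigma,L^n)$ have simple zeros. Let $p_i=a+s_ib$, $1\le i\le r$, be the points where the line $a+\C b$ meets $\D$. Choose smooth embedded paths $\sigma_i$ in $\C$ from $0$ to $s_i$, disjoint except at $0$.

\begin{lemma}\label{lemline}
For any open balls $U_i\subset\A$ about the $p_i$, the group $\pi_1(\Areg,a)$ is generated by loops that follow some $a+\sigma_ib$ almost to its end, run around a loop in $U_i\setminus\D$, and return the same way.
\end{lemma}

\begin{proof}
The algebraic set $\D$ is invariant under the $\C^*$-action $a_j\mapsto\mu^ja_j$, and $b\notin\D$. So some weighted homogeneous polynomial $F$ vanishes on $\D$ and has $F(b)=1$. Write $\A=W\oplus\C b$ with $W$ invariant under $\C^*$. By homogeneity,
\[
F(w+sb)=s^d+F_1(w)s^{d-1}+\dots+F_d(w).
\]
Thus the projection $\D\to W$ is finite. It is a covering over a dense Zariski open set $W^\circ\subseteq W$, and the part $X$ of $\Areg$ over $W^\circ$ is a bundle of punctured lines. The formula $s=1+\sum|F_i(w)|$ defines a continuous section of $\Areg\to W$ over the whole of $W$. Now $\pi_1(X)$ is generated by loops in a fibre and loops in the section, and the latter contract in $\Areg$ because $W$ is contractible. Since $X$ is Zariski open and dense, $\pi_1(X)$ surjects onto $\pi_1(\Areg)$. Hence so does the fundamental group of any fibre over $W^\circ$.

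Take small disjoint closed discs $D_i$ about the $s_i$ with $a+D_ib\subset U_i$. As $\D\to W$ is proper, for all small $e\in\A$ the point $a+e+sb$ can lie in $\D$ only if $s$ is interior to some $D_i$. Choose such an $e$ for which the line $a+e+\C b$ lies over $W^\circ$. The fundamental group of this punctured line is generated by loops in which $s$ follows some $\sigma_i$ to $\partial D_i$, runs around a loop in $D_i$, and returns. Sliding $e$ back to $0$ in the connecting paths gives loops of the stated form.
\end{proof}

\section{The lattice $\Lambda_P$}\label{seclat}

This section is purely topological, and uses only $k\ge4$.

\subsection{Generators and polarization}

\begin{lemma}\label{lemspan}
The map $\pi_*:\Lambda_S\to\Lambda_\Sigma$ is surjective, and $\VC$ generates $\Lambda_P$.
\end{lemma}

\begin{proof}
There is a cell decomposition of $\Sigma$ with vertex set $B$ whose edges are arcs. Indeed, present $\Sigma$ as a $4g$-gon, use as edges only the spokes from the centre to the corners, subdivide one spoke to get $k$ vertices, and move the vertices to $B$ by a diffeomorphism. Lift the cells to $S$. On cellular chains $\pi$ is surjective, and in degree $0$ it is bijective. So every $1$-cycle of $\Sigma$ lifts to a $1$-cycle of $S$. If a cycle $z$ represents an element of $\Lambda_P$, then $\pi z=\partial\pi f$ for some $2$-chain $f$ on $S$. The chain $z-\partial f$ is killed by $\pi$, so it is an integer combination of differences $\gamma^j-\gamma^{j+1}$ of lifted edges.
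\end{proof}

Let $\pi^*:\Lambda_\Sigma\to\Lambda_S$ be the transfer. It is adjoint to $\pi_*$, and $\pi_*\pi^*=n$.

\begin{corollary}\label{corpol}
The form on $\Lambda_P$ is non-degenerate, with elementary divisors $\mathbf d$.
\end{corollary}

\begin{proof}
Dualising the split exact sequence $0\to\Lambda_P\to\Lambda_S\to\Lambda_\Sigma\to0$ gives $\Lambda_P^*=\Lambda_S/\pi^*\Lambda_\Sigma$. The cokernel of $\Lambda_P\to\Lambda_P^*$ is therefore
\[
\Lambda_S/(\Lambda_P+\pi^*\Lambda_\Sigma)\cong\Lambda_\Sigma/n\Lambda_\Sigma\cong\Z_n^{2g}.
\]
So $g$ of the elementary divisors equal $n$ and the others equal $1$. By Riemann--Hurwitz, $\Lambda_P$ has rank $(n-1)(k+2g-2)$, which gives the number of ones.
\end{proof}

We write $\Lambda[2]=\Lambda\otimes\Z_2$. The same split sequence shows that $\pi^*$ is injective mod $2$, and that $\Lambda_P[2]=I^\perp$ in $\Lambda_S[2]$, where $I=\pi^*\Lambda_\Sigma[2]$.

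\subsection{Intersection numbers}
Call two arcs {\em adjacent} if they share exactly one endpoint and are otherwise disjoint.

\begin{lemma}\label{lemint}
Let $\gamma$ be an arc.
\begin{enumerate}
\item If $\delta$ is adjacent to $\gamma$, its lifts can be numbered so that $\langle t^ic_\gamma,t^jc_\delta\rangle$ is $\pm1$ when $i-j\equiv0,1\pmod n$, and is $0$ otherwise.
\item If $n>2$, then $\langle c_\gamma,tc_\gamma\rangle=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a ramification point $\lambda$ is a local coordinate, so $t$ is a rotation through $2\pi/n$. Over the common endpoint the lifts of $\gamma$ and $\delta$ alternate. Let $\delta^i$ be the one between $\gamma^i$ and $\gamma^{i+1}$. The curves $\gamma^i\cup\gamma^{i+1}$ and $\delta^j\cup\delta^{j+1}$ meet only at this point, and they cross exactly when $\delta^i$ is one of $\delta^j,\delta^{j+1}$.

(2) Push $\gamma$ slightly to its left, keeping its ends fixed. This gives an arc $\delta$ with lifts $\delta^j$ homotopic to $\gamma^j$. The lift lying between $\gamma^2$ and $\gamma^3$ is $\delta^2$ at the initial point and $\delta^3$ at the final point. For $n>2$ the curve $\delta^1\cup\delta^2$ therefore crosses $\gamma^2\cup\gamma^3$ exactly once.
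\end{proof}

\subsection{The vanishing lattice}

\begin{proposition}\label{propvl}
The triple $(\Lambda_P,\form,\Delta_P)$ is a vanishing lattice. The transvections in $\VC$ and those in $\Delta_P$ generate the same group, both on $\Lambda_P$ and on $\Lambda_S$.
\end{proposition}

\begin{proof}
The second assertion follows from $T_{h\alpha}=hT_\alpha h^{-1}$. By Lemmas \ref{lemspan} and \ref{lemint}, it remains to show that $\VC$ lies in one orbit. If $\langle\alpha,\beta\rangle=1$ then $T_\beta T_\alpha(\beta)=\alpha$. So by Lemma \ref{lemint}(1), the vanishing cycles of two adjacent arcs, with either orientation, lie in one orbit. It is thus enough to connect any two arcs $\gamma,\delta$ by a sequence of arcs, each adjacent to the next.

Replacing $\delta$ by an adjacent arc if necessary, we may assume that $\gamma$ has an endpoint $x\notin\delta$ and $\delta$ has an endpoint $y\notin\gamma$. After an isotopy, their interiors meet in finitely many transverse crossings. If there are none, the arcs are either adjacent or disjoint, and in the second case some arc from $x$ to $y$ is adjacent to both. Otherwise follow $\gamma$ from $x$ to the first crossing, continue along $\delta$ to $y$, and push this path off towards the inside of its corner. The new arc is adjacent to $\delta$, still has the endpoint $y\notin\gamma$, and crosses $\gamma$ fewer times than $\delta$ does. We conclude by induction.
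\end{proof}

\section{Constructing vanishing cycles}\label{secvc}

If a smooth cyclic spectral curve and an arc $\gamma$ for it vary continuously, then so do the curves $\gamma^j\cup\gamma^{j+1}$. Parallel transport therefore identifies the groups $G_\gamma$ along such a family. We use this without further comment.

\subsection{The $A_{n-1}$ singularity}
Let $p\in H^0(\Sigma,L^n)$ have a double zero at $x$ and otherwise simple zeros. Choose a trivialisation of $L$ and a coordinate $z$ near $x$ in which $p=z^2$, and let $\Omega$ be a small disc about $x$. A cyclic regular point near $p$ has two zeros in $\Omega$. They are joined by an arc in $\Omega$, unique up to isotopy, which we call the {\em short arc}. The following is the classical monodromy of the $A_{n-1}$ singularity; compare \cite[\S4.2]{bar}.

\begin{lemma}\label{lemlocal}
Let $U\subset\A$ be a sufficiently small ball about $p$, and let $a\in U\setminus\D$ be cyclic, with short arc $\gamma$. The image of $\pi_1(U\setminus\D,a)$ in the mapping class group of $S_a$ is $G_\gamma$.
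\end{lemma}

\begin{proof}
We have $\chi_p=z^2+\lambda^n$. For any $a\in U$, the Morse lemma in $z$, with parameters $(\lambda,a)$, gives
\[
\chi_a=\zeta^2+P_a(\lambda),
\]
where $\zeta$ is a coordinate replacing $z$ and $P_a(\lambda)$ is the critical value of $z\mapsto\chi_a(z,\lambda)$. Near the singular point of $S_p$, the curve $S_a$ is thus the double cover of a $\lambda$-disc branched at the $n$ small zeros of $P_a$. It is smooth when these zeros are distinct. Outside this piece the family is topologically trivial over $U$. So the monodromy of a loop in $U\setminus\D$ is the lift, fixing the boundary, of the braid traced by the zeros.

Every braid occurs. Indeed, the derivative of $P_a$ at $a=p$ in the direction $v\in\A$ is $\sum_{j=2}^nv_j(x)\lambda^{n-j}$. This is also the derivative of the Weierstrass polynomial of $P_a$, and it is unchanged if we translate the zeros to have sum $0$. Since the $L^j$ have no base points, the resulting map from $U$ to the space of monic degree $n$ polynomials with zeros summing to $0$ is a submersion at $p$. It therefore has a section near $\lambda^n$. By scaling, every braid is represented by a loop of such polynomials arbitrarily near $\lambda^n$. As $U\setminus\D$ is connected, the claim holds at every basepoint.

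Now let $a$ be cyclic. Then $\zeta$ does not depend on $\lambda$, and $\chi_a=\zeta^2+\lambda^n-w$ for a constant $w\ne0$. Let $R_1,\dots,R_n$ be the segments from $0$ to the $n$-th roots of $w$, in cyclic order. The half twists along the paths $R_j\cup R_{j+1}$ generate the braid group, and they lift to the Dehn twists about the preimages of these paths \cite[\S9.4]{fm}. The preimage of $R_j$ projects bijectively to the segment $[-\sqrt w,\sqrt w]$ in the $\zeta$-disc, which is the short arc. So the preimages of the $R_j$ are the lifts $\gamma^j$, and the twists are the generators of $G_\gamma$.
\end{proof}

\subsection{A pencil of cyclic spectral curves}\label{secpencil}
Let $a$ be any cyclic regular point and let $b\in H^0(\Sigma,L^n)$ be general. Since $L^n$ is very ample, the non-reduced divisors in $|L^n|$ that are worse than one double point form a set of codimension at least $2$ (this is the existence of Lefschetz pencils \cite[\S2.1]{voi}). Hence $b$ has simple zeros, none shared with $a$, and
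\[
f=-a/b:\Sigma\to\mathbb P^1
\]
has simple critical points with distinct critical values $s_1,\dots,s_r\in\C^*$. The zero set of $a+sb$ is $f^{-1}(s)$, so the $s_i$ are the parameters at which $a+sb\in\D$. Choose paths $\sigma_i$ as in \S\ref{secreg}. Two of the lifts of $\sigma_i$ under $f$ end at the critical point over $s_i$, and together they form an arc $\gamma_i$ for $S_a$.

\begin{proposition}\label{proppencil}
For any $b$ with these properties and any choice of the paths $\sigma_i$, the group $G(L,a)$ is generated by $G_{\gamma_1},\dots,G_{\gamma_r}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemline} with the balls $U_i$ given by Lemma \ref{lemlocal}. As $s$ moves along $\sigma_i$, the part of $\gamma_i$ lying over the remainder of $\sigma_i$ is an arc for $S_{a+sb}$. When $s$ is near $s_i$ it is the short arc. The monodromy over $U_i\setminus\D$, transported back to $a$, is therefore $G_{\gamma_i}$.
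\end{proof}

\section{Proof of the main theorem}\label{secmain}

We now let $L$ vary. Fix a Poincar\'e bundle on $\Sigma\times Pic^l(\Sigma)$. The spaces $H^0(\Sigma,L^n)$ then form a vector bundle $E\to Pic^l(\Sigma)$. Let $E^{\rm reg}\subset E$ be the set of pairs $(L,a)$ in which $a$ has simple zeros. The cyclic spectral curves form a fibre bundle over $E^{\rm reg}$.

\begin{proposition}\label{proptransport}
Parallel transport along any path in $E^{\rm reg}$ from $(L,a)$ to $(L',a')$ carries $G(L,a)$ onto $G(L',a')$.
\end{proposition}

\begin{proof}
It suffices to treat paths in a small neighbourhood of a given point $(L,a)$. Choose $b$ and the $\sigma_i$ as in \S\ref{secpencil}, and extend $b$ to a local section of $E$. The conditions imposed on $b$ and $f$ are open, so they persist nearby, and we can let the paths $\sigma_i$ follow the critical values. The arcs $\gamma_i$ then vary continuously. Parallel transport therefore matches the generators given by Proposition \ref{proppencil}.
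\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeom}]
By Proposition \ref{proppencil}, we need only show that $G_\gamma\subseteq G$ for every arc $\gamma:[0,1]\to\Sigma$. For $u\in[0,1]$, let $B_u$ be the divisor obtained from $B$ by replacing $\gamma(0)$ with $\gamma(u)$. The map sending a non-zero element of $E$ to its divisor in $Sym^k\Sigma$ is a $\C^*$-bundle followed by a covering, namely the pullback of the covering $Pic^l\to Pic^k$, $L\mapsto L^n$. So $B_u$ lifts to a path $(L_u,p_u)$ in $E$ starting at $(L,a_0)$. For $u<1$ this path lies in $E^{\rm reg}$ and carries the arc $\gamma|_{[u,1]}$.

The section $p_1$ has one double zero and otherwise simple zeros. Take $\Omega$ and $U$ as in Lemma \ref{lemlocal} for $(L_1,p_1)$. Let $N$ be a ball about $(L_1,p_1)$ in $E$, small enough that each of its sections has exactly two zeros in $\Omega$. The set $N\cap E^{\rm reg}$ is connected, being the complement of a proper analytic subset, and paths in it carry short arcs to short arcs.

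Follow $(L_u,p_u)$ until it lies in $N$ and $\gamma|_{[u,1]}$ lies in $\Omega$. Then continue within $N\cap E^{\rm reg}$ to a point $(L_1,a)$ with $a\in U$. This path carries $\gamma$ to the short arc $\delta$ of $a$. Lemma \ref{lemlocal} gives $G_\delta\subseteq G(L_1,a)$, so $G_\gamma\subseteq G$ by Proposition \ref{proptransport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The Dehn twist about a curve of class $\alpha$ acts on $\Lambda_S$ as $T_\alpha^{\pm1}$. By Theorem \ref{thmgeom}, the groups $\Gamma_{GL}$ and $\Gamma_{SL}$ are generated by the transvections in $\VC$. Proposition \ref{propvl} gives the rest.
\end{proof}

\section{Classification of the vanishing lattice}\label{secclass}

\subsection{Janssen's list}\label{secjan}
Let $V$ be a $\Z_2$-vector space with an alternating form, and let $V_0$ be its radical. The {\em graph} of a set of vectors joins two of them when their pairing is $1$. A {\em quadratic function} is a map $q:V\to\Z_2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. It satisfies
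\begin{equation}\label{eqq}
q(T_\alpha x)=q(x)+\langle\alpha,x\rangle\,(q(\alpha)+1).
\end{equation}
Thus for $\alpha\notin V_0$, the transvection $T_\alpha$ preserves $q$ exactly when $q(\alpha)=1$. We need three types of vanishing lattice $(V,\form,\Delta)$ over $\Z_2$.
\begin{itemize}
\item Type $Sp^\#$ has $\Delta=V\setminus V_0$.
\item Type $O^\#_\nu$ has $\Delta=\{v\notin V_0 : q(v)=1\}$, where $q$ is a quadratic function that vanishes on $V_0$ and has Arf invariant $\nu$ on $V/V_0$.
\item For type $A'$, start with a basis $e_1,\dots,e_{2r+1},f_1,\dots,f_p$ whose graph is the chain $e_1,\dots,e_{2r+1}$ with each $f_i$ joined to $e_{2r}$. Take the orbit of this basis under the group generated by its transvections, and pass to the quotient by $e_1+e_3+\dots+e_{2r+1}$.
\end{itemize}

\begin{theorem}[Janssen {\cite[\S4]{jan1}, \cite[Theorems 7.5 and 7.8]{jan2}}]\label{thmjan}\leavevmode
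\begin{enumerate}
\item Let $(V,\form,\Delta)$ be a vanishing lattice over $\Z_2$ such that six elements of $\Delta$ have the Dynkin diagram $E_6$ as their graph. If some quadratic function $q$ equals $1$ on $\Delta$, then $\Delta=\{v\notin V_0:q(v)=1\}$. Otherwise $\Delta=V\setminus V_0$.
\item An integral vanishing lattice whose reduction mod $2$ has type $X\in\{Sp^\#,O^\#_0,O^\#_1,A'\}$ is determined up to isomorphism by $X$, the elementary divisors $\mathbf d$ of its form, and the rank $p$ of its radical. It is denoted by $X(\mathbf d;p)$.
\end{enumerate}
\end{theorem}

In view of Corollary \ref{corpol}, it remains to find the type of the reduction $(\Lambda_P[2],\form,\overline\Delta_P)$.

\subsection{The case $n=2$}

\begin{proposition}\label{proptwo}
If $n=2$, the reduction has type $A'$.
\end{proposition}

\begin{proof}
Let $Y=H_1(\Sigma,B;\Z_2)$. It is spanned by arcs, and the boundary map $\partial$ sends it onto the even subsets of $B=\{x_1,\dots,x_k\}$ with kernel $\Lambda_\Sigma[2]$. Taking preimages of chains defines a map $\tau:Y\to\Lambda_P[2]$ that extends $\pi^*$ and sends an arc $\gamma$ to $c_\gamma$. It is onto by Lemma \ref{lemspan}. For two arcs in general position, an interior crossing lifts to two crossings and a common endpoint lifts to one. Hence
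\[
\langle\tau y,\tau y'\rangle=|\partial y\cap\partial y'|\pmod 2,
\]
and we give $Y$ this form. Since $\dim Y=2g+k-1=\dim\Lambda_P[2]+1$, the kernel of $\tau$ has one non-zero element $\beta$. The set $\partial\beta$ is non-empty because $\pi^*$ is injective, and it meets every pair evenly. So $\partial\beta=B$.

Choose $e_1,\dots,e_{k-1}\in Y$ with $\partial e_i=\{x_i,x_{i+1}\}$. After adding an element of $\Lambda_\Sigma[2]$ to $e_1$, we have $\beta=e_1+e_3+\dots+e_{k-1}$. Put $f_i=e_{k-1}+h_i$, where $h_1,\dots,h_{2g}$ is a basis of $\Lambda_\Sigma[2]$. The $e_i$ and $f_i$ form a basis of $Y$ with the graph required for type $A'$.

Let $Y_2=\{y:|\partial y|=2\}$. For $y\in Y_2$, the transvection $T_y$ acts on boundaries by transposing the two points of $\partial y$, so it preserves $Y_2$. The $T_{e_i}$ generate a group transitive on pairs, and $T_{f_i}T_{e_{k-1}}$ adds $h_i$ to every element with boundary $\partial e_{k-2}$. The orbit of our basis is therefore $Y_2$. Finally, $Y_2$ is the set of classes of arcs: dragging one end of an arc around a loop, by an isotopy of $\Sigma$ fixing the other branch points, adds the class of that loop. Hence $\overline\Delta_P=\tau(Y_2)$, as required.
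\end{proof}

This argument uses only $k\ge4$, so it also applies to the case we have excluded.

\begin{proposition}\label{propexc}
If $n=g=2$ and $L=K$, then $T_{c_\gamma}\notin\Gamma_{SL}$ for some arc $\gamma$.
\end{proposition}

\begin{proof}
By the preceding proof, $\Lambda_P[2]/I$ is the space of even subsets of $B$ modulo complement, compatibly with parallel transport. Its non-zero elements are the three partitions of the four branch points into pairs. In genus $2$ every section of $K^2$ is a product of two sections of $K$. So at every point of $\Areg$ the branch set is a union of two orbits of the hyperelliptic involution, and $\Gamma_{SL}$ fixes this partition. If $\gamma$ joins points of different orbits, then $T_{c_\gamma}$ transposes them and moves the partition.
\end{proof}

\subsection{The case $n>2$}

\begin{lemma}\label{lemE6}
If $n>2$, then six elements of $\overline\Delta_P$ have graph $E_6$.
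\end{lemma}

\begin{proof}
Since $k\ge6$, there are arcs $\delta_1,\dots,\delta_5$ forming an embedded chain. Put $e_3=c_{\delta_3}$ and $e_6=te_3$. By Lemma \ref{lemint}(1), the arcs $\delta_2,\delta_4$ have vanishing cycles $e_2,e_4$ that pair non-trivially with $t^je_3$ exactly when $j\equiv-1,0$. In particular they are orthogonal to $e_6$. Choose vanishing cycles $e_1,e_5$ of $\delta_1,\delta_5$ that pair non-trivially with $e_2,e_4$ respectively. Then $e_1,\dots,e_5$ form a chain, and by Lemma \ref{lemint}(2) the element $e_6$ is joined to $e_3$ and to nothing else.
\end{proof}

We use the following results of Atiyah and Mumford \cite{ati,mum}. If $\theta$ is a theta characteristic on a smooth curve $C$, then $q_\theta(\eta)=h^0(\theta\eta)+h^0(\theta)\bmod2$ is a quadratic function on the group $H_1(C,\Z_2)$ of $2$-torsion line bundles. Its Arf invariant is $h^0(\theta)\bmod 2$, and it is locally constant in families.

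\begin{proposition}\label{proparf}
If $(n-1)l$ is even, some quadratic function on $\Lambda_P[2]$ equals $1$ on $\overline\Delta_P$, vanishes on the radical, and has Arf invariant $\nu=\lfloor n^2/4\rfloor\, l/2\bmod 2$.
\end{proposition}

\begin{proof}
Choose a line bundle $M$ with $M^2=KL^{n-1}$. By adjunction, $\theta=\pi^*M$ is a theta characteristic on every smooth $S_a$. So $q=q_\theta$ is monodromy invariant. It equals $1$ on $\overline\Delta_P$ by Theorem \ref{thmmain} and \eqref{eqq}.

We have $\pi_*\mathcal O_S=\bigoplus_{j=0}^{n-1}L^{-j}$. Hence $h^0(\theta\,\pi^*\eta)=\sum_{j=0}^{n-1}h^0(M\eta L^{-j})$ for $\eta\in\Lambda_\Sigma[2]$. The bundles with indices $j$ and $n-1-j$ are Serre dual, so by Riemann--Roch their contributions differ by $(n-1-2j)l/2$. Summing over $j<(n-1)/2$ gives, mod $2$,
\[
h^0(\theta\,\pi^*\eta)\equiv
\begin{cases}
\nu+h^0(\kappa\eta) & \text{if } n=2m+1,\\
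\nu & \text{if } n \text{ is even},
\end{cases}
\]
where $\kappa=ML^{-m}$ is a theta characteristic on $\Sigma$.

If $n$ is odd, then $\pi_*\pi^*\equiv1$, so $\Lambda_S[2]$ is the orthogonal direct sum of $\Lambda_P[2]$ and $I$. The Arf invariant of $q$ is $\nu+h^0(\kappa)$, and that of $q|_I=q_\kappa$ is $h^0(\kappa)$. This leaves $\nu$ for $\Lambda_P[2]$, whose radical is zero. If $n$ is even, then $I$ is the radical of $\Lambda_P[2]=I^\perp$, and $q|_I=0$. Passing from $\Lambda_S[2]$ to $I^\perp/I$ removes an orthogonal summand in which $I$ is Lagrangian. That summand has Arf invariant $0$, so $I^\perp/I$ has Arf invariant $h^0(\theta)\equiv\nu$.
\end{proof}

\begin{proposition}\label{propnoq}
If $n>2$ and some quadratic function $q$ on $\Lambda_P[2]$ equals $1$ on $\overline\Delta_P$, then $(n-1)l$ is even.
\end{proposition}

\begin{proof}
By Theorem \ref{thmmain} and \eqref{eqq}, $q$ is monodromy invariant, so we may transport it to any point of $\Areg$. Choose $b\in H^0(\Sigma,L^{n-1})$ with simple zeros, and define $p\in\A$ by $\chi_p=\lambda(\lambda^{n-1}+b)$. The curve $S_p$ consists of the zero section and a second smooth connected curve, meeting in one node over each of the $(n-1)l$ zeros $x$ of $b$. On a smooth $S_a$ near $S_p$, each node is replaced by a neck. Let $\alpha_x\in\Lambda_P[2]$ be the class of its core circle. These circles are disjoint, and together they bound the part $\Sigma'$ of $S_a$ near the zero section. Therefore
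\[
\sum_xq(\alpha_x)=q\Big(\sum_x\alpha_x\Big)=0,
\]
and it suffices to prove that each $q(\alpha_x)=1$.

For $a$ near $p$, let $w_x(a)$ be the critical value of $\chi_a$ near the node over $x$, in a local trivialisation. Near $p$, the set $\D$ is the union of the sets $w_x=0$. The differential of $w_x$ at $p$ is $v\mapsto v_n(x)$. Since $L^n$ is very ample, these sets are distinct smooth hypersurfaces. By the Picard--Lefschetz formula, a small loop around a general point of $w_x=0$ has monodromy $T_{\alpha_x}$. So $T_{\alpha_x}$ preserves $q$.

Finally, $\alpha_x$ is not in the radical. Take a loop that leaves $\Sigma'$ through the neck at $x$ and returns through another neck, and subtract a cycle in $\Sigma'$ with the same image in $\Lambda_\Sigma$. The result lies in $\Lambda_P$ and pairs to $1$ with $\alpha_x$. Hence $q(\alpha_x)=1$ by \eqref{eqq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
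For $n=2$ the reduction has type $A'$ by Proposition \ref{proptwo}. For $n>2$, Lemma \ref{lemE6} lets us apply Theorem \ref{thmjan}(1). By Propositions \ref{proparf} and \ref{propnoq}, the type is $O^\#_\nu$ if $(n-1)l$ is even and $Sp^\#$ otherwise. Here $\nu\equiv m(m+1)l/2$ for $n=2m+1$, and $\nu\equiv m^2l/2\equiv ml/2$ for $n=2m$. Corollary \ref{corpol} and Theorem \ref{thmjan}(2) complete the proof.
\end{proof}

\end{document}
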